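\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bu}{\mathbf u}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hardy and Poincaré weights with optimal rates]{Hardy and Poincaré weights with optimal rates and subcriticality without positivity}
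\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Schmidt's characterization of subcriticality to arbitrary closed quadratic forms. For forms with the first Beurling-Deny criterion we show that completeness of the extended domain modulo its kernel is equivalent to a weighted Poincaré inequality, which answers a question of his. Moreover, weak Hardy and Poincaré inequalities relative to an excessive function always come from a single weighted inequality. The rate is preserved up to a factor $4$ (asymptotically in the Poincaré case), and this factor is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A densely defined closed quadratic form $q\colon L^2(X,\mu)\to[0,\infty]$ is called {\em subcritical} if it has a {\em Hardy weight}, that is, a measurable $\omega\colon X\to(0,\infty)$ with $\int_X f^2\omega\,d\mu\le q(f)$ for all $f$. A {\em weak Hardy inequality} with {\em rate} $\alpha$ is the estimate
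\begin{equation}\label{eq:weak}
\int_X f^2w\,d\mu\le\alpha(r)q(f)+r\av{f/h}_\infty^2,\quad f\in D(q),\ r>0.\tag{$\Diamond$}
\end{equation}
In it $\alpha\colon(0,\infty)\to(0,\infty)$ is decreasing, and $h,w$ are strictly positive functions, which we normalize by $\int_Xh^2w\,d\mu=1$. If $q$ has a kernel, the corresponding estimates modulo the kernel are the (weak) Poincaré inequalities. Every Hardy weight produces an inequality \eqref{eq:weak}, because
\begin{equation}\label{eq:easy}
\int_Xf^2w\,d\mu\le s\int_Xf^2\omega\,d\mu+\av{f/h}_\infty^2\int_X(w-s\omega)_+h^2d\mu
\end{equation}
and the last integral tends to $0$ as $s\to\infty$.

Schmidt \cite{Sch} used these inequalities to build a criticality theory for forms with the first Beurling-Deny criterion $q(|f|)\le q(f)$. His main result, \cite[Theorem~5.2]{Sch}, characterizes subcriticality through an $L^1$-inequality, through the resolvent at $0$, and through the extension $q_e$ of $q$ to $L^0(X,\mu)$. In the critical case, \cite[Theorem~6.1]{Sch} says that $D(q_e)/\ker q_e$ is complete exactly if a weak Poincaré inequality holds. Both results were carried over to nonlinear Dirichlet forms in \cite{SZ}. The purpose of this paper is to strengthen the quadratic theory in three ways.

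First, the characterization of subcriticality needs no Beurling-Deny criterion. Theorem~\ref{thm:subcritical} proves it for every closed form, so it also applies to operators of higher order. The Hardy weight $g/Gg$ of \cite{Sch}, where $G$ is the Green operator, is not available in this generality. We replace it by the factorization theorem of Nikishin and Maurey, and we treat the resolvent by a variational argument.

Second, in the remark following \cite[Theorem~6.1]{Sch} it is asked whether completeness of $D(q_e)/\ker q_e$ yields a Poincaré inequality with some weight, and not only a weak one. Theorem~\ref{thm:complete} shows that it does for all forms with the first Beurling-Deny criterion, irreducible or not, and for all forms with $\dim\ker q_e<\infty$. If both assumptions are dropped, the answer is negative, see Proposition~\ref{prop:counter}.

Third, we determine how much is lost in passing from a weak inequality to a weighted one. Suppose that $q$ is subcritical with the first Beurling-Deny criterion and that $h$ is excessive. Theorem~\ref{thm:hardy} provides one Hardy weight $\omega$ such that every inequality \eqref{eq:weak} implies
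$$\int_Xf^2w\,d\mu\le4\alpha(r)\int_Xf^2\omega\,d\mu+r\av{f/h}_\infty^2,\quad r>0.$$
So, up to the factor $4$, all weak Hardy inequalities arise from \eqref{eq:easy}. Theorem~\ref{thm:poincare} does the same for the weak Poincaré inequalities of Röckner and Wang \cite{RW}, with the factor $4+o(1)$ as $r\to0+$. In that case no universal factor works for all $r$. Appendix~\ref{sec:appendix} shows that $4$ cannot be lowered in either theorem.

The earlier work closest to the third point is that of Cattiaux, Cordero-Encinar and Guillin \cite[Section~4]{CCG}. For gradient forms on $\R^d$ they pass from weak to weighted Poincaré inequalities by means of capacities and rearrangements, and we use these two tools as well. On a general measure space, however, there are no balls and no local Poincaré inequalities to start from. In Section~\ref{sec:markov} we derive local inequalities from the weak one, and we use a separation argument to find a weight whose distribution is controlled by the rate.

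\section{Preliminaries}

\subsection{Extended forms}

We fix a $\sigma$-finite measure space $(X,\mu)$ with $\mu\ne0$. Functions are real, relations between them hold a.e., and $0\cdot\infty=0$. The space $L^0(X,\mu)$ carries the topology of convergence in measure with respect to any probability measure equivalent to $\mu$. For $h>0$ we denote by $L^\infty_h(X,\mu)$ the Banach space with norm $\av{f/h}_\infty$. We write $\osc u=\operatorname{ess\,sup}u-\operatorname{ess\,inf}u$.

From now on $q\colon L^2(X,\mu)\to[0,\infty]$ is a densely defined closed quadratic form. We put $q_\lambda=q+\lambda\av\cdot_2^2$ and denote the resolvent by $G_\lambda$, $\lambda>0$. The {\em extended form} is
$$q_e(f)=\inf\{\liminf_{n\to\infty}q(f_n)\mid f_n\in D(q),\ f_n\to f\text{ in }L^0(X,\mu)\},\quad f\in L^0(X,\mu).$$
It is lower semicontinuous. Adding approximating sequences shows that $q_e^{1/2}$ is a seminorm on $D(q_e)$ and that $q_e(f+g)+q_e(f-g)\le2q_e(f)+2q_e(g)$. The same inequality for $f+g$ and $f-g$ gives equality, so $q_e$ is a quadratic form. By lower semicontinuity, $D(q_e)$ is complete in the {\em form topology}, which is generated by $q_e^{1/2}$ and the topology of $L^0(X,\mu)$. By Fatou's lemma, $q$ and $q_e$ have the same Hardy weights.

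If $q$ satisfies the first Beurling-Deny criterion, then $q_e$ is the closure of $q$ in $L^0(X,\mu)$ constructed in \cite[Proposition~3.6]{Sch}, and it satisfies this criterion too. In this case a nonnegative $h\in L^0(X,\mu)$ is {\em excessive} if $q_e(f\wedge h)\le q_e(f)$ for all $f$. Nonnegative elements of $\ker q_e$ are excessive \cite[Lemma~3.1]{Sch}.

\begin{lemma}[{\cite[Theorem~2.3]{Sch}}]\label{lem:embedding}
Let $p$ be a lower semicontinuous quadratic form on $L^0(X,\mu)$ with kernel $N$. Then $(D(p)/N,p)$ is a Hilbert space if and only if it embeds continuously into $L^0(X,\mu)/N$.
\end{lemma}

\subsection{Factorization and local convexity}

We use two classical theorems. The first is due to Maurey \cite{Mau} and builds on work of Nikishin \cite{Nik}, see also \cite[Chapter~III.H]{Woj}. The second is a special case of a theorem of Kalton \cite{Kal}.

\begin{theorem}[Nikishin, Maurey]\label{thm:maurey}
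Let $H$ be a Hilbert space and let $T\colon H\to L^0(X,\mu)$ be linear and continuous. Then there is a strictly positive $\omega$ with $\int_X(Tf)^2\omega\,d\mu\le\av f_H^2$ for all $f\in H$.
\end{theorem}

\begin{theorem}[Kalton]\label{thm:kalton}
Let $E$ be a complete metrizable topological vector space and let $N$ be a finite-dimensional subspace. If $E/N$ is isomorphic to a Hilbert space, then $E$ is locally convex.
\end{theorem}

\section{Markov forms, local inequalities and rearrangements}\label{sec:markov}

In this section $m$ is a probability measure on $X$ and $\cE$ is a {\em Markov form}. By this we mean a densely defined lower semicontinuous quadratic form on $L^0(X,m)$ with $\cE(u\wedge1)\le\cE(u)$ for all $u$. The relevant example is $\cE(u)=q_e(hu)$ with $h>0$ excessive.

\subsection{Basics}

For $\bu=(u_1,\dots,u_n)$ we let $\cE(\bu)=\sum_i\cE(u_i)$, and $|\bu|$ is the pointwise Euclidean norm. The following property is standard.

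\begin{lemma}[Contractions]\label{lem:contraction}
If $F\colon\R^n\to\R^k$ is $1$-Lipschitz and $F(0)=0$, then $\cE(F(\bu))\le\cE(\bu)$.
\end{lemma}
\begin{proof}
By scaling and lower semicontinuity, truncation to an interval containing $0$ does not increase $\cE$. Hence $\cE$ restricts to a Dirichlet form on $L^2(X,m)$. With its resolvent $G_\lambda$, it is the increasing limit of the continuous forms $\lambda\as{u-\lambda G_\lambda u,u}$ as $\lambda\to\infty$. On step functions $\sum_ia_i1_{A_i}$ over a fixed partition these forms equal $\sum_{i,j}b_{ij}(a_i-a_j)^2+\sum_ic_ia_i^2$ with $b_{ij},c_i\ge0$, cf.\ \cite[Sections~1.3 and~1.4]{FOT}. They therefore satisfy the claim on step functions and, by continuity, on $L^2(X,m)$. So does their limit. Truncation and lower semicontinuity give the general case.
\end{proof}

We write $\Var(u)=\inf_{c\in\R}\int(u-c)^2dm$. The next lemma is the analogue of \eqref{eq:easy} for variances. We will need its precise constant.

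\begin{lemma}\label{lem:variance}
Let $0\le V\le1$ and suppose that $\beta=\int(1-V)dm\le1/2$. Then for bounded $u$
$$\Var(u)\le\inf_{c\in\R}\int_X(u-c)^2V\,dm+\beta(1-\beta)(\osc u)^2.$$
\end{lemma}
\begin{proof}
We may assume $\beta>0$, $0\le u\le1$ and $\osc u=1$. Let $c_1$ and $c_2$ be the averages of $u$ with respect to $Vm$ and $(1-V)m$. Replacing $u$ by $1-u$ if necessary, we have $c_1\le c_2$. Now
$$\Var(u)=\int(u-c_1)^2V\,dm+\int(u-c_2)^2(1-V)\,dm+\beta(1-\beta)(c_2-c_1)^2.$$
The sum of the last two terms is at most $\beta c_2(1-c_2)+\beta(1-\beta)c_2^2=\beta c_2(1-\beta c_2)\le\beta(1-\beta)$.
\end{proof}

\subsection{Local Poincaré inequalities}

Let $\cI$ be a sub-$\sigma$-algebra. We call $u$ {\em centered} if the conditional probabilities $m(u>0\mid\cI)$ and $m(u<0\mid\cI)$ are at most $1/2$. Every $u\in L^0(X,m)$ becomes centered after a conditional median is subtracted. The next proof combines Nikishin's exhaustion argument \cite{Nik} with Maz'ya's truncation method \cite{Maz}.

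\begin{lemma}[Local Poincaré inequality]\label{lem:local}
Let $s,\eta>0$. Assume that for every $u\in D(\cE)$ there is an $\cI$-measurable $k$ with
$$m(|u-k|>1)\le s\cE(u)+\eta.$$
Then there is a set $B$ with $m(X\setminus B)\le20\eta$ such that $\int_Bu^2dm\le1280\,s\,\cE(u)$ for all centered $u$.
\end{lemma}
\begin{proof}
Call a set $A$ {\em bad} if some centered $u$ satisfies $|u|>2$ on $A$ and $20s\cE(u)<m(A)$. Choose a maximal family of disjoint bad sets. It is countable. We denote its members by $A_i$ and corresponding functions by $u_i$, and we put $B=X\setminus\bigcup_iA_i$.

Consider $A_1,\dots,A_n$. For $\varepsilon\in\{\pm1\}^n$ let $F_\varepsilon=\sum_i\varepsilon_iu_i$, choose $k_\varepsilon$ for $F_\varepsilon$ as in the assumption, and let
$$E_\varepsilon=\{|F_\varepsilon-k_\varepsilon|>1\},\qquad E_\varepsilon^*=E_\varepsilon\cup\{m(E_\varepsilon\mid\cI)\ge1/4\}.$$
Markov's inequality gives $m(E^*_\varepsilon)\le5m(E_\varepsilon)$. Suppose that $\varepsilon'$ arises from $\varepsilon$ by changing $\varepsilon_i=1$ to $-1$, and put $k=(k_\varepsilon-k_{\varepsilon'})/2$. Then $|u_i-k|\le1$ outside $E_\varepsilon\cup E_{\varepsilon'}$. Where $m(E_\varepsilon\mid\cI)$ and $m(E_{\varepsilon'}\mid\cI)$ are both less than $1/4$, we thus have $m(|u_i-k|\le1\mid\cI)>1/2$. As $u_i$ is centered, this forces $|k|\le1$ there. Consequently $|u_i|\le2$ outside $E^*_\varepsilon\cup E^*_{\varepsilon'}$. So almost every point of $A_i$ lies in $E_\varepsilon^*$ for at least half of all $\varepsilon$. Averaging over $\varepsilon$ yields
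$$\frac12\sum_{i=1}^nm(A_i)\le5s\sum_{i=1}^n\cE(u_i)+5\eta\le\frac14\sum_{i=1}^nm(A_i)+5\eta,$$
and $m(X\setminus B)\le20\eta$ follows.

Let $u\in D(\cE)$ be centered. By maximality, $m(B\cap\{|u|>2\})\le20s\cE(u)$. Scaling gives $m(B\cap\{|u|\ge t\})\le80st^{-2}\cE(u)$ for $t>0$. The functions $v_j=\sgn(u)((|u|-2^j)_+\wedge2^j)$, $j\in\mathbb Z$, are centered, and $\sum_j\cE(v_j)\le\cE(u)$ by Lemma~\ref{lem:contraction}. Therefore
\[\int_Bu^2dm\le\sum_j4^{j+2}m(B\cap\{|v_j|\ge2^j\})\le1280\,s\,\cE(u).\qedhere\]
\end{proof}

\subsection{Capacities and the selection of weights}

For $g\ge0$ let $g^*$ be its decreasing rearrangement on $(0,1)$. For measurable $\tau\colon(0,1)\to[0,\infty]$ we have
\begin{equation}\label{eq:layer}
\int_0^1(g^*)^2\tau\,d\theta=\int_0^\infty2t\int_0^{m(g>t)}\tau\,d\theta\,dt.
\end{equation}
The following is Maz'ya's capacitary inequality \cite{Maz}, see \cite{FU} for regular Dirichlet forms. We recall the usual proof, since our forms need not be regular.

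\begin{lemma}[Capacitary inequality]\label{lem:capacity}
For $0\le g\in D(\cE)$ and $t>0$ let
$$c_g(t)=\inf\{\cE(u)\mid1_{\{g>t\}}\le u\le1_{\{g>0\}}\}.$$
Then $\int_0^\infty2t\,c_g(t)\,dt\le4\cE(g)$.
\end{lemma}
\begin{proof}
The competitors form a weakly compact convex subset of $L^2(X,m)$ that contains $(g/t)\wedge1$. So a minimizer $e_t\in D(\cE)$ exists. By truncation it also minimizes $\cE$ among all $u$ with $u\ge1$ on $\{g>t\}$ and $u=0$ on $\{g=0\}$. Hence $\cE(e_t,\varphi)\ge0$ whenever $\varphi\in D(\cE)$ is nonnegative on $\{g>t\}$ and vanishes on $\{g=0\}$. This gives $\cE(e_t,e_{t'})=c_g(t)$ for $t'\le t$ and $\cE(e_t,g)\ge tc_g(t)$. For $\delta>0$ and $u=\sum_{j=1}^ne_{j\delta}$ we obtain
$$\cE(u)=\sum_{j=1}^n(2j-1)c_g(j\delta)\le\frac2\delta\cE(u,g).$$
By the Cauchy-Schwarz inequality, $\int_0^{n\delta}2t\,c_g(t+\delta)\,dt\le\delta^2\cE(u)\le4\cE(g)$. Now let $n\to\infty$ and then $\delta\to0+$.
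\end{proof}

For $\kappa\in\{1/2,1\}$ and $s>0$ we define
$$\cU_\kappa=\{u\in D(\cE)\mid0\le u\le1,\ m(u>0)\le\kappa\},\qquad b_\kappa(s)=\sup_{u\in\cU_\kappa}\big(m(u=1)-s\cE(u)\big).$$
Note that $0\le b_\kappa\le\kappa$.

\begin{lemma}[Profile]\label{lem:profile}
There is an increasing $\tau_\kappa\colon(0,1)\to[0,\infty]$ with $b_\kappa(s)=\int_0^1(1-s\tau_\kappa)_+d\theta$ for all $s>0$. If $0\le g\in D(\cE)$ and $m(g>0)\le\kappa$, then
$$\int_0^{m(g>t)}\tau_\kappa\,d\theta\le c_g(t),\quad t>0.$$
\end{lemma}
\begin{proof}
The function $\phi(\lambda)=\sup_{u\in\cU_\kappa}(\lambda m(u=1)-\cE(u))$ is convex, increasing and $1$-Lipschitz on $[0,\infty)$, and $\phi(0)=0$. Its right derivative is thus the distribution function of an increasing $\tau_\kappa\colon(0,1)\to[0,\infty]$. Integration gives $\phi(\lambda)=\int_0^1(\lambda-\tau_\kappa)_+d\theta$, and $b_\kappa(s)=s\phi(1/s)$ yields the first claim.

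Let $u\in\cU_\kappa$ and $a=m(u=1)$. For finite $\lambda\le\tau_\kappa(a+)$, where $\tau_\kappa(1+)=\infty$, we have $\int_0^a\lambda\wedge\tau_\kappa\,d\theta=\lambda a-\phi(\lambda)\le\cE(u)$. Hence $\int_0^a\tau_\kappa\,d\theta\le\cE(u)$. This proves the second claim, because the competitors of finite energy for $c_g(t)$ belong to $\cU_\kappa$.
\end{proof}

These lemmas give inequalities in which the weight is arranged differently for each function. The next one replaces all these weights by a single one. Its proof is a separation argument of the kind used in factorization theory \cite{Mau}.

\begin{lemma}[Selection of a weight]\label{lem:selection}
Let $H\subseteq D(\cE)$ be a subspace and let $\tau\colon(0,1)\to[0,\infty]$ be increasing. Assume that
$$\int_0^1(|\bu|^*)^2\tau\,d\theta\le\cE(\bu)\quad\text{for all }n\in\N\text{ and }\bu\in H^n.$$
Then there is a measurable $W$ with $0\le W\le\sup\tau$ such that for all $u\in H$ and $s>0$
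$$\int_Xu^2W\,dm\le\cE(u)\quad\text{and}\quad\int_X(1-sW)_+dm\le\int_0^1(1-s\tau)_+d\theta.$$
\end{lemma}
\begin{proof}
{\em Case 1: $\tau$ is bounded.} Let $\cW$ consist of all $W$ with $0\le W\le\sup\tau$ that satisfy the second inequality for all $s$. This set is convex and weakly compact in $L^2(X,m)$.

For each nonnegative $\rho\in L^0(X,m)$ there is $W_\rho\in\cW$ with $\int\rho^2W_\rho\,dm=\int_0^1(\rho^*)^2\tau\,d\theta$. Indeed, $U(x,\xi)=m(\rho>\rho(x))+\xi\,m(\rho=\rho(x))$ is a uniformly distributed random variable on $X\times(0,1)$ with $\rho=\rho^*(U)$ a.s. So $W_\rho(x)=\int_0^1\tau(U(x,\xi))d\xi$ satisfies the identity, and it lies in $\cW$ by Jensen's inequality.

Given $u_1,\dots,u_n\in H$ and $M>0$, consider the compact convex set of vectors
$$\Big(\int_X(u_i^2\wedge M)W\,dm-\cE(u_i)\Big)_{i=1}^n,\quad W\in\cW.$$
If it were disjoint from $(-\infty,0]^n$, some $p\in[0,\infty)^n$ would have positive scalar product with all its elements. By our assumption this fails for $W_\rho$ with $\rho=(\sum_ip_iu_i^2)^{1/2}$. Thus the weakly closed sets $\{W\in\cW\mid\int(u^2\wedge M)W\,dm\le\cE(u)\}$, $u\in H$, $M>0$, have the finite intersection property. Any $W$ in their intersection is as required.

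{\em Case 2: $\tau$ is unbounded.} Choose $W_n$ for $\tau\wedge n$ by Case~1. For every sequence $(W_n)$ of nonnegative measurable functions there are convex combinations of $W_n,W_{n+1},\dots$ that converge a.e.\ to a $[0,\infty]$-valued function $W$, see \cite[Lemma~A1.1]{DS}. Both inequalities pass to $W$ by convexity and Fatou's lemma, since $(1-s(\tau\wedge n))_+=(1-s\tau)_+$ for $n\ge1/s$.
\end{proof}

\section{Subcriticality and Hardy weights with optimal rates}

We first characterize the existence of a Hardy weight for arbitrary forms. After that we turn to the size of the weight.

\begin{theorem}[Subcriticality without positivity]\label{thm:subcritical}
For every densely defined closed quadratic form $q\colon L^2(X,\mu)\to[0,\infty]$ the following are equivalent.
\begin{enumerate}[(i)]
\item $q$ has a Hardy weight.
\item There is $g>0$ with $\int_X|f|g\,d\mu\le q(f)^{1/2}$ for all $f\in D(q)$.
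\item There is a strictly positive $g\in L^2(X,\mu)$ such that $\lim_{\lambda\to0+}G_\lambda u$ exists in $L^0(X,\mu)$ whenever $|u|\le g$.
\item $(D(q_e),q_e)$ embeds continuously into $L^0(X,\mu)$.
\item $(D(q_e),q_e)$ is a Hilbert space.
\item There is no sequence $(f_n)$ with $q(f_n)\to0$ and $|f_n|\to\infty$ on a set of positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Decrease the Hardy weight until its integral is at most $1$ and use the Cauchy-Schwarz inequality.

(ii) $\Rightarrow$ (iii): We may assume $g\in L^2(X,\mu)$. For $|u|\le g$ we have
$$\as{u,G_\lambda u}\le q(G_\lambda u)^{1/2}\le\as{u,G_\lambda u}^{1/2}.$$
So the spectral measure $\sigma_u$ of the generator satisfies $\int t^{-1}d\sigma_u(t)\le1$. By dominated convergence,
$$q(G_\lambda u-G_{\lambda'}u)=\int t\Big(\frac1{t+\lambda}-\frac1{t+\lambda'}\Big)^2d\sigma_u(t)\to0,\quad\lambda,\lambda'\to0+.$$
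Hence $G_\lambda u$ converges in $L^1(X,g\mu)$.

(iii) $\Rightarrow$ (iv): We may assume that $g$ is bounded and integrable. Let $\phi(t)=t^2/(1+t^2)$, so that $|\phi'|\le1$, and let $\Psi(f)=\int\phi(f)g\,d\mu$. The functional $\Psi$ is bounded and continuous on $L^0(X,\mu)$, and $\Psi(f_n)\to0$ implies $f_n\to0$ in $L^0(X,\mu)$. On $L^2(X,\mu)$ it is Lipschitz and differentiable with gradient $\phi'(f)g$.

The operators $G_{1/n}\colon L^\infty_g(X,\mu)\to L^0(X,\mu)$ are continuous and converge pointwise. By the Banach-Steinhaus theorem they are equicontinuous, and so
$$\eta(s)=\sup\{\Psi(s^{-1}G_{1/n}u)\mid n\in\N,\ |u|\le g\}\to0,\quad s\to\infty.$$
Fix $s>0$ and $\lambda=1/n$. On the Hilbert space $(D(q),q_\lambda)$ the functional $\Psi-\frac s2q_\lambda$ is bounded above and has gradient $G_\lambda(\phi'(f)g)-sf$. By Ekeland's variational principle \cite{Eke} it has a maximizing sequence $(f_k)$ along which the gradient tends to $0$. In particular $\av{f_k-s^{-1}G_\lambda(\phi'(f_k)g)}_2\to0$, and hence
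$$\sup\big(\Psi-\tfrac s2q_\lambda\big)\le\limsup_{k\to\infty}\Psi(f_k)\le\eta(s).$$
Letting $n\to\infty$ and using the definition of $q_e$, we arrive at $\Psi\le\frac s2q_e+\eta(s)$ for all $s>0$. This implies (iv).

(iv) $\Leftrightarrow$ (v): Both assertions force $\ker q_e=\{0\}$, so Lemma~\ref{lem:embedding} applies.

(iv) \& (v) $\Rightarrow$ (i): Apply Theorem~\ref{thm:maurey} to the embedding.

(i) $\Rightarrow$ (vi): This follows from Fatou's lemma.

(vi) $\Rightarrow$ (iv): Let $m$ be a probability measure equivalent to $\mu$, and suppose that (iv) fails. Using the definition of $q_e$ and rescaling, we find $\delta>0$ and $f_k\in D(q)$ with $q(f_k)\le2^{-k}$ and $m(|f_k|>k)\ge\delta$. Then $Z=\limsup_k\{|f_k|>k\}$ satisfies $m(Z)\ge\delta$. Choose $N_n\ge n$ such that $Z_n=\bigcup_{k=n}^{N_n}\{|f_k|>k\}$ satisfies $m(Z\setminus Z_n)\le1/n$. Let $F_n=\sum_{k=n}^{N_n}\xi_kf_k$ with independent standard Gaussians $\xi_k$. For $x\in Z_n$ the Gaussian variable $F_n(x)$ has variance at least $n^2$. Therefore
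$$\mathbb E\big[q(F_n)+m(Z\cap\{|F_n|\le\sqrt n\})\big]\le2^{1-n}+n^{-1}+n^{-1/2}.$$
For each $n$ pick a realization obeying this bound. Along a subsequence $|F_n|\to\infty$ a.e.\ on $Z$, while $q(F_n)\to0$. So (vi) fails.
\end{proof}

\begin{remark}[Earlier results]
\begin{enumerate}[(a)]
\item Under the first Beurling-Deny criterion the equivalence of (i)--(v) is contained in \cite[Theorem~5.2]{Sch}, and (vi) takes the place of the condition $\ker q^+=\{0\}$ there. The other conditions of that theorem involve excessive functions or the map $f\mapsto|f|$ and are tied to positivity. For Dirichlet forms see also \cite{FOT}.
\item With positivity it suffices to take $u=g$ in (iii). In general it does not: on two points with counting measure, $q(f)=(f(1)+f(2))^2$ has a nontrivial kernel, although $G_\lambda1=1/(2+\lambda)$ converges.
\end{enumerate}
\end{remark}

A subcritical form with the first Beurling-Deny criterion always has strictly positive excessive functions $h$ \cite[Theorem~5.2]{Sch}. For a Dirichlet form one can take $h=1$.

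\begin{theorem}[Hardy weight with optimal rate]\label{thm:hardy}
Let $q$ be subcritical and satisfy the first Beurling-Deny criterion. Let $h>0$ be excessive and let $w>0$ with $\int_Xh^2w\,d\mu=1$. Then $q$ has a Hardy weight $\omega$ such that every rate $\alpha$ in \eqref{eq:weak} satisfies
$$\int_Xf^2w\,d\mu\le4\alpha(r)\int_Xf^2\omega\,d\mu+r\av{f/h}_\infty^2,\quad f\in L^\infty_h(X,\mu),\ r>0.$$
The constant $4$ is best possible.
\end{theorem}
\begin{proof}
Let $m=h^2w\mu$ and $\cE(u)=q_e(hu)$. By \eqref{eq:layer} and Lemmas~\ref{lem:profile}, \ref{lem:capacity} and~\ref{lem:contraction}, every $\bu\in D(\cE)^n$ satisfies
$$\int_0^1(|\bu|^*)^2\tau_1\,d\theta\le4\cE(|\bu|)\le4\cE(\bu).$$
Lemma~\ref{lem:selection}, applied to $\tau_1/4$, yields $W\ge0$ with
$$\int_Xu^2W\,dm\le\cE(u)\quad\text{and}\quad\int_X(1-4sW)_+dm\le b_1(s)$$
for $u\in D(\cE)$ and $s>0$. As $D(\cE)$ is dense, $W$ is finite a.e. Put $\omega=Ww$. Then $\int f^2\omega\,d\mu\le q(f)$.

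Let $\alpha$ be a rate. Inequality \eqref{eq:weak} extends to $f\in D(q_e)\cap L^\infty_h(X,\mu)$, as one sees by truncating an approximating sequence at $\pm\av{f/h}_\infty h$. Hence $b_1(\alpha(r))\le r$, and so
\begin{equation}\label{eq:tail}
\int_X(w-4\alpha(r)\omega)_+h^2d\mu\le r,\quad r>0.
\end{equation}
The claimed inequality now follows from \eqref{eq:easy}. Since $q$ is subcritical, some rate exists, and \eqref{eq:tail} shows $\omega>0$. Optimality is proved in Theorem~\ref{thm:sharp}.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item By \eqref{eq:tail}, $m(w/\omega\ge8\alpha(r))\le2r$. Together with \eqref{eq:easy} this translates rates into tails. For instance, for $p>0$, \eqref{eq:weak} holds with $\alpha(r)=O(r^{-1/p})$ as $r\to0+$ if and only if some Hardy weight satisfies $w/\omega\in L^{p,\infty}(X,m)$.
\item The assumption that $h$ is excessive cannot be dropped. Take two points of mass $1/2$, $h=w=1$ and $q(f)=f(1)^2+(f(2)-Mf(1))^2$ with $M>2$. If $\av f_\infty=1$ and $\int f^2d\mu>5/8$, then $|f(1)|>1/2$. So there is a rate with $\alpha(5/8)=(M/2-1)^{-2}$. Testing with $f=(1,M)$ shows $\int\omega\,d\mu\le1$ for all Hardy weights. For $f=1$ the conclusion with a constant $K$ in place of $4$ thus requires $K\ge\frac38(M/2-1)^2$.
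\end{enumerate}
\end{remark}

\section{From completeness to Poincaré inequalities}

We now allow $q_e$ to have a kernel. Again we first treat the existence of a weight and then its size.

\begin{definition}[Poincaré weight]
A measurable $\omega\colon X\to(0,\infty)$ is a {\em Poincaré weight} for $q$ if
$$\inf_{k\in\ker q_e}\int_X(f-k)^2\omega\,d\mu\le q_e(f),\quad f\in D(q_e).$$
\end{definition}

If $\ker q_e$ has finite dimension, we can decrease $\omega$ so that $\ker q_e\subseteq L^2(X,\omega\mu)$. We then obtain $\int f^2\omega\,d\mu\le q_e(f)$ for all $f$ orthogonal to $\ker q_e$ in $L^2(X,\omega\mu)$, which is the formulation in \cite{Sch}.

\begin{theorem}[Completeness and Poincaré weights]\label{thm:complete}
Assume that $q$ satisfies the first Beurling-Deny criterion or that $\dim\ker q_e<\infty$. Then $(D(q_e)/\ker q_e,q_e)$ is a Hilbert space if and only if $q$ has a Poincaré weight.
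\end{theorem}
\begin{proof}
Let $N=\ker q_e$ and $H=(D(q_e)/N,q_e)$. A Poincaré weight makes $H\to L^0(X,\mu)/N$ continuous, so $H$ is complete by Lemma~\ref{lem:embedding}. Conversely, let $H$ be complete.

{\em Case 1: $\dim N<\infty$.} Equip $D(q_e)$ with the form topology. By the open mapping theorem its quotient by $N$ is isomorphic to $H$. So $D(q_e)$ is locally convex by Theorem~\ref{thm:kalton}, and the Hahn-Banach theorem gives a continuous projection $P$ onto $N$. Now apply Theorem~\ref{thm:maurey} to the map $f+N\mapsto f-Pf$.

{\em Case 2: $q$ satisfies the first Beurling-Deny criterion.} Then $N$ is a closed vector sublattice of $L^0(X,\mu)$. Summing a suitable sequence in $N$, we find $0\le h\in N$ such that all elements of $N$ vanish outside $Y=\{h>0\}$. By Lemma~\ref{lem:embedding} the map $H\to L^0(X,\mu)/N$ is continuous, and hence so is $f+N\mapsto1_{X\setminus Y}f$. Theorem~\ref{thm:maurey} gives $\omega_0>0$ with
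\begin{equation}\label{eq:offY}
\int_{X\setminus Y}f^2\omega_0\,d\mu\le q_e(f).
\end{equation}
We may therefore assume $\mu(Y)>0$. Let $m$ be a probability measure on $Y$ equivalent to $\mu|_Y$. Since $h$ is excessive and $1_Yf=\lim_n(f\wedge nh)\vee(-nh)$, we have $q_e(1_Yf)\le q_e(f)$. Thus $\cE(u)=q_e(hu)$ is a Markov form on $L^0(Y,m)$. Its kernel is a closed vector sublattice containing $1$, so it consists of the functions that are measurable with respect to some $\sigma$-algebra $\cI$.

By continuity, for $n\in\N$ there is $s_n>0$ such that every $u$ with $\cE(u)\le1/s_n$ admits $k\in\ker\cE$ with $m(|u-k|>1)\le1/n$. For all other $u$ we have $s_n\cE(u)>1$. So Lemma~\ref{lem:local} applies with $s=s_n$ and $\eta=1/n$ and yields sets $B_n$ with $m(B_n)\to1$. The function $W=\sum_n2^{-n}(1+1280s_n)^{-1}1_{B_n}$ is strictly positive on $Y$. If $f\in D(q_e)$ and $k$ is a conditional median of $f/h$ on $Y$, then $hk\in N$ and
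$$\int_Y(f-hk)^2h^{-2}W\,dm\le\cE(f/h-k)=q_e(1_Yf)\le q_e(f).$$
Averaging this inequality and \eqref{eq:offY} produces a Poincaré weight.
\end{proof}

\begin{proposition}\label{prop:counter}
There is a densely defined closed form $q$ without a Poincaré weight for which $(D(q_e)/\ker q_e,q_e)$ is a Hilbert space.
\end{proposition}
\begin{proof}
Let $\xi_n$ be the coordinates on $X=\R^\N$ with the product of standard Cauchy distributions. For $a\in\ell^1$ the variable $Ja=\sum_na_n\xi_n$ has the law of $\av a_1\xi_1$. So $J$ is an isomorphism of $\ell^1$ onto a closed subspace of $L^0$. Choose an equivalent probability measure $\mu$ with $\xi_n\in L^2(X,\mu)$ for all $n$, a bounded linear surjection $Q\colon\ell^1\to\ell^2$, and a compact operator $K\colon\ell^2\to L^2(X,\mu)$ with dense range. Define a quadratic form on $L^0(X,\mu)$ by
$$p(f)=\inf\{\av{Qa}_2^2+\av c_2^2\mid f=Ja+Kc\}.$$
If $Ja_n+Kc_n$ converges in $L^0(X,\mu)$ and $(c_n)$ is bounded, then along a subsequence $c_n$ converges weakly, $Kc_n$ converges in norm, and so $a_n$ converges in $\ell^1$. This shows that the infimum is attained and that $p$ is lower semicontinuous. Its kernel is $N=J(\ker Q)$.

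The restriction $q$ of $p$ to $L^2(X,\mu)$ is closed and densely defined. Approximating $a$ by finitely supported sequences gives $q_e=p$. Since $Q$ is open, $p(f_n)\to0$ implies $f_n\to0$ in $L^0(X,\mu)/N$. Hence $D(q_e)/N$ is a Hilbert space by Lemma~\ref{lem:embedding}.

Suppose that $\omega$ is a Poincaré weight. For $z\in\ell^2$ the set $J(Q^{-1}\{z\})\cap L^2(X,\omega\mu)$ is then a nonempty closed affine subspace of $L^2(X,\omega\mu)$. Its element $Sz$ of least norm has norm at most $\av z_2$. It is the only element orthogonal to $N\cap L^2(X,\omega\mu)$, so $S$ is linear. Thus $J^{-1}S$ is a bounded linear right inverse of $Q$. This is impossible, as $\ell^1$ contains no copy of $\ell^2$.
\end{proof}

We turn to rates in the critical case $\ker q_e=\R h$ with $h>0$. For a weight $\omega$ we write
$$\Var_\omega(f)=\inf_{c\in\R}\int_X(f-ch)^2\omega\,d\mu.$$
We state the weak Poincaré inequality with the oscillation:
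\begin{equation}\label{eq:wpi}
\Var_w(f)\le\alpha(r)q_e(f)+r\osc(f/h)^2,\quad f\in D(q_e),\ r>0.
\end{equation}
It is equivalent to the version in \cite[Theorem~6.1]{Sch} up to a factor $4$ in $r$.

\begin{theorem}[Poincaré weight with optimal rate]\label{thm:poincare}
There is a universal constant $C$ with the following property. Let $q$ satisfy the first Beurling-Deny criterion, let $\ker q_e=\R h$ with $h>0$, and let $w>0$ with $\int_Xh^2w\,d\mu=1$. If \eqref{eq:wpi} holds with a decreasing $\alpha\colon(0,\infty)\to(0,\infty)$, then $q$ has a Poincaré weight $\omega$ such that $\omega/w$ is bounded and
$$\Var_w(f)\le\tilde\alpha(r)\Var_\omega(f)+r\osc(f/h)^2,\quad f\in L^\infty_h(X,\mu),\ r>0,$$
where
$$\tilde\alpha(r)=\inf_{0<\varepsilon\le1}\Big((4+\varepsilon)\alpha(r)+\frac C\varepsilon\,\alpha(\varepsilon^3/C)\Big).$$
In particular, $\tilde\alpha\le(5+C)\alpha$ on $(0,1/C]$. If $\alpha$ is unbounded, then $\tilde\alpha(r)/\alpha(r)\to4$ as $r\to0+$, and the constant $4$ is best possible.
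\end{theorem}

For bounded $\alpha$ nothing is lost asymptotically, since then $w/\sup\alpha$ is a Poincaré weight.

\begin{proof}
Let $m=h^2w\mu$ and $\cE(u)=q_e(hu)$, and write $\cU$, $b$, $\tau$ for $\cU_{1/2}$, $b_{1/2}$, $\tau_{1/2}$. The statement is unchanged if we multiply $q$ and divide $\alpha$ by the same constant. So we assume $2560\,\alpha(1/320)=1$.

{\em Step 1: A local inequality.} For $u\in\cU$ we have $\Var(u)\ge m(u=0)m(u=1)\ge m(u=1)/2$. Hence
\begin{equation}\label{eq:rough}
m(u=1)\le2\alpha(r)\cE(u)+2r,\quad u\in\cU,\ r>0.
\end{equation}
If $u\in D(\cE)$ has median $k$, we apply this to $(u-k)_\pm\wedge1$ and obtain $m(|u-k|>1)\le2\alpha(r)\cE(u)+4r$. We take $r=1/320$ and use Lemma~\ref{lem:local} with trivial $\cI$. It gives a set $B$ with $m(B)\ge3/4$ and
\begin{equation}\label{eq:B}
\int_B(u-k)^2dm\le\cE(u)\quad\text{for every median }k\text{ of }u.
\end{equation}

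{\em Step 2: A capacitary inequality with remainder.} Let $\sigma=\tau\wedge1$. We claim that all $0\le g\in D(\cE)$ with $m(g>0)\le1/2$ satisfy
\begin{equation}\label{eq:remainder}
\int_0^1(g^*)^2\frac\sigma{1+\sqrt\sigma}\,d\theta+\frac1{32}\Big(\int_Bg\,dm\Big)^2\le4\cE(g).
\end{equation}
For $t>0$ put $j(t)=\int_0^{m(g>t)}\sigma\,d\theta$ and $p(t)=m(B\cap\{g>t\})$. Both are at most $1$, and both are at most $c_g(t)$, by Lemma~\ref{lem:profile} and \eqref{eq:B} respectively. We have $\sigma/(1+\sqrt\sigma)\le\sigma-\frac12\sigma^{3/2}$, and Hölder's inequality gives $\int_0^{m(g>t)}\sigma^{3/2}d\theta\ge j^{3/2}$. Since $x-\frac12x^{3/2}$ increases on $[0,1]$, it follows that
$$\int_0^{m(g>t)}\frac\sigma{1+\sqrt\sigma}\,d\theta+\tfrac12p^{3/2}\le j-\tfrac12j^{3/2}+\tfrac12p^{3/2}\le j\vee p\le c_g(t).$$
Let $I=\int_0^\infty2t\,p(t)^{3/2}dt$. Integrating against $2t\,dt$ and using \eqref{eq:layer} and Lemma~\ref{lem:capacity}, we see that the first term of \eqref{eq:remainder} plus $I/2$ is at most $4\cE(g)$. As $p$ is decreasing, $p(t)\le1\wedge(I/t^2)^{2/3}$. Thus $\int_Bg\,dm=\int_0^\infty p\,dt\le4\sqrt I$, and \eqref{eq:remainder} follows.

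{\em Step 3: The weight.} We verify the assumption of Lemma~\ref{lem:selection} for
$$H=\Big\{u\in D(\cE)\ \Big|\ \int_Bu\,dm=0\Big\},\qquad\tilde\tau=\frac\sigma{4(1+200\sqrt\sigma)}.$$
Note that $\tilde\tau$ is an increasing function of $\sigma$, and that $D(\cE)=H+\R1$ by \eqref{eq:B}.

Let $\bu\in H^n$, let $R$ be a median of $|\bu|$, and put $g=(|\bu|-R)_+$ and $\ell=\int_Bg\,dm$. Let $\pi$ be the nearest point projection onto the ball $\{|x|\le R\}$ in $\R^n$. Like every projection onto a closed convex set, it satisfies $|\pi x-\pi y|^2+|(x-\pi x)-(y-\pi y)|^2\le|x-y|^2$. Since $g=|\bu-\pi\bu|$, Lemma~\ref{lem:contraction} gives
$$\cE(g)+\cE(\pi\bu)\le\cE(\bu).$$
We have $|\pi\bu|=R$ on a subset of $B$ of measure at least $1/4$, and $|\int_B\pi\bu\,dm|=|\int_B(\pi\bu-\bu)dm|\le\ell$. Inequality \eqref{eq:B} remains true if $k$ is replaced by the average over $B$. Applied to the components of $\pi\bu$, it yields
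$$\frac{R^2}4\le\int_B|\pi\bu|^2dm\le\cE(\pi\bu)+\frac43\ell^2.$$
Finally, $|\bu|^*\le g^*+R$, and by the Cauchy-Schwarz inequality
$$\frac{\sigma(g^*+R)^2}{1+200\sqrt\sigma}\le\frac{\sigma(g^*)^2}{1+\sqrt\sigma}+\frac{\sqrt\sigma R^2}{199}.$$
Combining these estimates with \eqref{eq:remainder} and $\sigma\le1$, we obtain
$$4\int_0^1(|\bu|^*)^2\tilde\tau\,d\theta\le4\cE(g)-\frac{\ell^2}{32}+\frac4{199}\cE(\pi\bu)+\frac{16}{597}\ell^2\le4\cE(\bu).$$

Lemma~\ref{lem:selection} now provides a bounded $W\ge0$ with $\inf_c\int(u-c)^2W\,dm\le\cE(u)$ for all $u\in D(\cE)$. For $s\ge1$ let $S=4s+800\sqrt s$. Then $S\tilde\tau\ge s\tau$ where $\tau\le1/s$, and $S\tilde\tau\ge1$ elsewhere. Hence
\begin{equation}\label{eq:Wtail}
\int_X(1-SW)_+dm\le\int_0^1(1-s\tau)_+d\theta=b(s),\quad s\ge1.
\end{equation}
By \eqref{eq:rough}, $b(s)\to0$ as $s\to\infty$. So $W>0$, and $\omega=Ww$ is a Poincaré weight.

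{\em Step 4: A precise bound for $b$.} Fix $r>0$ and $0<\delta\le1/20$, and let
$$s=(1-\delta)^{-3}\alpha(r)+2560\,\alpha(\delta^3/4).$$
We claim that $\beta=b(s)$ satisfies $\beta(1-\beta)\le r$. We may assume $\beta>0$. Choose $u_n\in\cU$ such that $a_n=m(u_n=1)$ and $y_n=s\cE(u_n)$ converge to limits $a$ and $y$ with $a-y=\beta$. Inequality \eqref{eq:rough} with $\delta^3/4$ in place of $r$ gives $a\le y/2+\delta^3/2$. Since $y\le a$, we get $\beta+y=a\le\delta^3$.

For $0<t<1$ the function $(u_n/t)\wedge1$ belongs to $\cU$, so $m(u_n\ge t)\le\beta+y_n/t^2$. For $g_n=(u_n-\delta)_+/(1-\delta)$ this implies
$$\int_Xg_n\,dm=\frac1{1-\delta}\int_\delta^1m(u_n>t)\,dt\le\beta+\frac{y_n}\delta.$$
Moreover, $\int g_n^2dm\ge a_n$ and $\alpha(r)\cE(g_n)\le(1-\delta)y_n$. Applying the weak Poincaré inequality to $g_n$ and letting $n\to\infty$, we find
$$\beta+y-(\beta+y/\delta)^2\le(1-\delta)y+r.$$
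As $(\beta+y/\delta)^2\le\beta^2+y(\beta+y)/\delta^2\le\beta^2+\delta y$, the claim follows.

{\em Step 5: Conclusion.} By our normalization $2560\,\alpha(\delta^3/4)\ge1$, so $s\ge1$. We apply Lemma~\ref{lem:variance} to $V=(SW)\wedge1$. By \eqref{eq:Wtail}, Step~4 and $b(s)\le1/2$, it gives
$$\Var(u)\le S\inf_{c\in\R}\int_X(u-c)^2W\,dm+r(\osc u)^2.$$
Given $0<\varepsilon\le1$, take $\delta=\varepsilon/20$. Then $(4+\delta)(1-\delta)^{-3}\le4+\varepsilon$, and
$$S\le(4+\delta)s+\frac{400^2}\delta\le(4+\varepsilon)\alpha(r)+\frac C\varepsilon\,\alpha(\varepsilon^3/C)$$
with $C=10^{10}$. Optimality of the constant $4$ is proved in Theorem~\ref{thm:sharp}.
\end{proof}

\begin{remark}[The additive term]
Unlike in Theorem~\ref{thm:hardy}, no universal $K$ allows $\tilde\alpha(r)=K\alpha(r)$ for all $r$. Let $\mu$ be the uniform distribution on six points, grouped into three pairs, and let $P$ denote averaging over the pairs. For $M\ge1$ put $q(u)=\Var(u)+M\av{u-Pu}_2^2$ and $h=w=1$. Since $\Var(Pu)\le\frac29(\osc u)^2$, there is a rate with $\alpha(2/9)=1/M$.

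Let $\omega$ be a Poincaré weight. Testing with indicators of pairs shows that the two pairs of least $\omega\mu$-measure each have measure at most $4/9$. The indicator of three of these four points has variance $1/4$, and $\Var_\omega$ is at most $8/9$ on it. This forces $\tilde\alpha(2/9)\ge1/32$. We do not know whether one can always achieve $\tilde\alpha(r)\le4\alpha(r)$ for all sufficiently small $r$.
\end{remark}

\begin{remark}[Earlier results]
\begin{enumerate}[(a)]
\item Poincaré type inequalities in the critical case are known for Harris recurrent Dirichlet forms \cite[Section~4.8]{FOT} and for Schrödinger operators \cite{PT}. Theorem~\ref{thm:complete} shows that completeness is all that is needed for a weighted inequality.
\item Weak Poincaré inequalities are commonly derived from local ones \cite[Theorem~3.1]{RW} or from weighted ones \cite{CGGR}. Lemma~\ref{lem:local} and Theorem~\ref{thm:poincare} reverse these two implications. In \cite{CGGR,CCG} the inequalities given by our Poincaré weights are called converse weighted Poincaré inequalities.
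\item Estimate \eqref{eq:rough} is a measure-capacity inequality in the sense of \cite{BCR}. Such an estimate is also the starting point of the construction on $\R^d$ in \cite[Section~4]{CCG}.
\end{enumerate}
\end{remark}

\appendix

\section{Optimality of the constant 4}\label{sec:appendix}

We show that the factor $4$ is needed even for a fixed one-dimensional diffusion and small $r$. In the example it comes from the constant in the classical Hardy inequality.

\begin{theorem}\label{thm:sharp}
There are a subcritical Dirichlet form and a critical irreducible Dirichlet form on a probability space with the following properties. They satisfy \eqref{eq:weak} and \eqref{eq:wpi}, respectively, with $h=w=1$ and an unbounded rate $\alpha$. If $\omega$ is a Hardy weight, respectively a Poincaré weight, and if for all bounded $f$ and $r>0$
$$\int f^2d\mu\le\tilde\alpha(r)\int f^2\omega\,d\mu+r\av f_\infty^2,\quad\text{respectively}\quad\Var(f)\le\tilde\alpha(r)\Var_\omega(f)+r(\osc f)^2,$$
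then $\limsup_{r\to0+}\tilde\alpha(r)/\alpha(r)\ge4$.
\end{theorem}
\begin{proof}
Let $R_0=0$, $R_1=1$ and $R_n=2^nn^{n^2+2}R_{n-1}$ for $n\ge2$, and put $L_n=R_n/n$. Define a probability measure $\mu$ on $X=(0,\infty)$ by
$$\mu((x,y])=c_n(y^{n^2}-x^{n^2}),\quad R_{n-1}\le x\le y\le R_n,$$
where $c_n$ is chosen such that $\mu((R_{n-1},R_n])=2^{-n}$. Let $q(f)=\int_0^\infty f'(x)^2dx$ on the locally absolutely continuous $f\in L^2(X,\mu)$. This is a critical irreducible Dirichlet form. Its restriction to $\{f(0)=0\}$ is a Dirichlet form that is subcritical by the classical Hardy inequality.

Put $A(y)=\int_0^yx\,d\mu(x)$ and $M(y)=\mu((y,\infty))$. Then $A(y)\to\infty$ as $y\to\infty$, and
$$\int_0^y(f-f(0))^2d\mu\le A(y)q(f).$$
So in the subcritical case there is a rate with $\alpha(M(y))=A(y)$ for $y\ge1$. In the critical case Lemma~\ref{lem:variance} with $V=1_{(0,y]}$ gives a rate with $\alpha(M(y)(1-M(y)))=A(y)$ for $y\ge1$.

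Let $n\ge9$, $x\in[L_n,R_n/2]$ and $y=x/(1-1/n)$. From $c_n\ge2^{-n}R_n^{-n^2}$ we get $c_ny^{n^2+1}\ge nR_{n-1}$. Therefore
$$A(y)\le R_{n-1}+c_ny^{n^2+1}\le(1+1/n)c_ny^{n^2+1},\qquad\mu((x,y])\ge(1-e^{-n})c_ny^{n^2}.$$
Suppose that $\tilde\alpha\le K\alpha$ near $0$, and let $\nu=\omega\mu$. We insert $f=1_{(x,\infty)}$ and $r=M(y)$, respectively $r=M(y)(1-M(y))$, into the assumed inequality. For large $n$ this gives $(1-2M(x))\mu((x,y])\le KA(y)\nu((x,\infty))$ in both cases. Hence
\begin{equation}\label{eq:nutail}
\nu((x,\infty))\ge\frac{1-o(1)}{Kx}\quad\text{uniformly for }x\in[L_n,R_n/2],\text{ as }n\to\infty.
\end{equation}

The functions $f_n(x)=(\sqrt{x\wedge(R_n/2)}-\sqrt{L_n})_+$ satisfy $q(f_n)=\frac14\log(n/2)$. So there are constants $k_n$, equal to $0$ in the subcritical case, with $\int(f_n-k_n)^2d\nu\le\frac14\log n$. As $f_n$ vanishes on $(0,1]$ and $\nu((0,1])>0$, we have $|k_n|\le\sqrt{L_n}$ for large $n$. Now \eqref{eq:nutail} yields
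\begin{align*}
\frac14\log n\ge\int(f_n-\sqrt{L_n})_+^2d\nu&=\int_{4L_n}^{R_n/2}\big(1-2\sqrt{L_n/x}\big)\nu((x,\infty))\,dx\\
&\ge\frac{1-o(1)}K\big(\log(n/8)-2\big).
\end{align*}
Letting $n\to\infty$, we conclude $K\ge4$.
\end{proof}

\end{document}
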